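# A short proof of Eskin's uniqueness theorem for wave equations with time-analytic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin proved that, under the Bardos–Lebeau–Rauch condition, the Dirichlet-to-Neumann map on part of the boundary determines a self-adjoint wave operator with time-analytic potentials, up to a diffeomorphism and a gauge transformation. We give a short proof. The boundary data define a symplectic isomorphism between the two spaces of solutions. This isomorphism preserves supports, and is therefore an isometry followed by a multiplication. The proof also lowers the observation time from $2T_*+T_{**}$ to $\max(2T_*,T_{**})$.

## 1. Introduction

Let $(M,g)$ be a smooth compact connected Riemannian $n$-manifold with boundary. Write $M^\circ$ for its interior, $d$ for its distance and $\nu$ for the outward unit normal. Let $\Gamma\subset\partial M$ be open and nonempty, and put $I=(-T,T)$ and $\Sigma=I\times\Gamma$.

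Let $A=A_0\,\mathrm dt+\sum A_k\,\mathrm dx^k$ and $V$ be real, smooth on $\bar I\times M$, and analytic in $t$. As usual, this means that they extend smoothly to $t$ in a complex neighbourhood of $\bar I$, holomorphically in $t$. With $\nabla=\mathrm d+iA$, set
$$
P=\nabla_t^2-\sum_{k,l}|g|^{-1/2}\,\nabla_k\,|g|^{1/2}g^{kl}\,\nabla_l+V .
$$
For $f\in C_c^\infty(\Sigma)$, let $u^f$ solve $Pu^f=0$ with boundary value $f$ and zero Cauchy data at $t=-T$. The Dirichlet-to-Neumann map is $\Lambda f=\nabla_\nu u^f|_\Sigma$.

**Theorem.** *Let $(M_j,g_j,A^{(j)},V_j)$, $j=1,2$, be two such systems whose boundaries share the open set $\Gamma$. Put $T_*=\max_{M_1}d_1(\cdot,\Gamma)$. Suppose that the first system satisfies the Bardos–Lebeau–Rauch (BLR) condition on $\Gamma$ in time $T_{**}$, and that*
$$2T>\max(2T_*,T_{**}).$$
*If $\Lambda_1=\Lambda_2$ on $C_c^\infty(\Sigma)$, then there are a diffeomorphism $\psi:M_1\to M_2$ and a function $c\in C^\infty(\bar I\times M_1)$ such that $\psi|_\Gamma=\mathrm{id}$, $|c|=1$, $c|_{\bar I\times\Gamma}=1$, and*
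$$
\psi^*g_2=g_1,\qquad \psi^*A^{(2)}=A^{(1)}-ic^{-1}\mathrm dc,\qquad \psi^*V_2=V_1\qquad\text{on }\bar I\times M_1 .
$$

This contains Eskin's theorem [E2, Theorem 1.1]. In his notation, take $M_1=\overline\Omega$, $M_2=\overline{\Omega}_0$, $P_1=-L$, $P_2=-L_0$ and $2T=T_0$, and translate time. His diffeomorphism is $\psi$ and his gauge is $c^{-1}$. As in [E2], no control condition or size bound is imposed on the second system.

### Previous results

For time-independent self-adjoint operators, the problem was solved without a control condition by the boundary control method of Belishev and Belishev–Kurylev [B, BK, KKL]. Kurylev and Lassas [KL] used the BLR condition for time-independent non-self-adjoint operators.

Eskin [E2] proved the theorem above for $2T>2T_*+T_{**}$. In [E3] he treated time-analytic metrics, with data for all times, and simplified several lemmas. These are the only proofs I know. Both first recover the coefficients in a thin boundary layer, using Goursat problems, a comparison of norms on characteristic surfaces, and geometric optics. They then remove the layer, transport the Dirichlet-to-Neumann map to the new boundary, repeat, and glue. For this global part, [E2] refers to [E1].

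Later results dispense with analyticity but do not contain the theorem. They recover a potential for a known metric under geometric assumptions [AFO1, AFO2, FO], or require one metric to be near the Minkowski metric [ORS].

### What is new

The proof is new, and it gives the shorter time as a by-product. It has three steps.

1. The data give a bijection $U$ between the finite-energy Dirichlet solutions of the two equations. It preserves Neumann traces and the symplectic form (§3).
2. Such a bijection moves supports by an isometry (§4).
3. A symplectic bijection that preserves supports is a gauge transformation (§5).

The map $U$ is global from the start, so no domain is ever modified. There are no characteristic problems, no geometric optics, and no extension or gluing of partial gauges.

The two deep inputs, Tataru's theorem and the BLR theorem, are also inputs of [E2]. We need Tataru's theorem only for $H^1$ solutions, whereas [E2] uses a version for distributions quoted from a private communication. No result on inverse problems is used.

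Several ideas are borrowed. Identity (2) below is of Blagoveshchenskii type, and locating points by intersecting domains of influence is basic to the boundary control method [B, KKL]. Comparing two systems through exact controllability comes from [KL, E2]. The two-sphere test in §4 is a variant of the cut-distance test in [HLOS]. Passing to spatial complements by symplectic orthogonality is familiar from free quantum fields [A]. Lemma 2 is the usual boundary determination by oscillating data (cf. [KV]), and the difference quotients in §3 are in the spirit of [EZ].

## 2. Standard tools

Write $u[t]=(u(t),\nabla_tu(t))$, and let $H_0^1(\Sigma)$ be the $H^1$ closure of $C_c^\infty(\Sigma)$. We quote three results.

**(W) Well-posedness** ([LLT], [H1, §24.1]). For $F\in L^2(I\times M)$ and $f\in H_0^1(\Sigma)$, the problem
$$Pu=F,\qquad u|_{I\times\partial M}=f,\qquad u[-T]=0$$
has a unique solution in $C(\bar I;H^1)\cap C^1(\bar I;L^2)$. The solution and its normal derivative in $L^2(I\times\partial M)$ depend continuously on the data.

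The same holds for $F=f=0$ with Cauchy data in $H_0^1\times L^2$ at any time. In that case, data in $(H^2\cap H^1_0)\times H^1_0$ give $u\in C^1(\bar I;H_0^1)\cap C^2(\bar I;L^2)$, and data in $C_c^\infty(M^\circ)^2$ give smooth $u$. Supports propagate with speed at most one.

**(UC) Unique continuation** ([T1, T2, RZ, H2]; see also [LL, §§1.2, 6.1]). Suppose that an $H^1$ solution of $Pu=0$ vanishes on one side of a smooth noncharacteristic hypersurface near an interior point of spacetime. Then it vanishes near that point.

**(C) Exact controllability** [BLR]. The BLR condition says that every generalized ray of length $T_{**}$ meets $\Gamma$ at a nondiffractive point. Under this condition, let $J\Subset I$ be an open interval of length greater than $\max(2T_*,T_{**})$. Then every element of $H_0^1(M)\times L^2(M)$ equals $u^f[\sup J]$ for some $f\in H_0^1(J\times\Gamma)$.

The BLR condition enters only through (C). The same consequence is used in [E2], just before (2.29), and [E3] takes this surjectivity as the definition of the condition. For time-dependent potentials, the argument of [BLR] needs the absence of nonzero smooth Dirichlet solutions with zero Neumann trace on $J\times\Gamma$. This follows from Lemma 1 below, since $|J|>2T_*$.

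Let $\mathcal H$ be the space of finite-energy solutions of $Pu=0$ that vanish on $I\times\partial M$. For each $t$, the map $u\mapsto u[t]$ identifies $\mathcal H$ with $H_0^1\times L^2$. Put
$$
Nu=\partial_\nu u|_\Sigma,\qquad S_t(u)=\operatorname{supp}u[t]\subset M .
$$
We use (UC) in its familiar double-cone form, and recall the derivation.

**Lemma 1.** *Let $u\in\mathcal H$, $x\in M$, $r\ge0$ and $|t|+r<T$. The following are equivalent:*

(a) *$S_t(u)$ does not meet the ball $\{d(x,\cdot)\le r\}$;*

(b) *$x\notin S_s(u)$ whenever $|s-t|\le r$.*

*If $x\in\partial M$, they are also equivalent to:*

(c) *$\partial_\nu u=0$ near $[t-r,t+r]\times\{x\}$.*

*Proof.* Finite speed gives (a)⇒(b). It also shows that (b) means $u=0$ near $[t-r,t+r]\times\{x\}$, which implies (c).

Conversely, let $x\in M^\circ$ and let $u=0$ near $(t-\rho,t+\rho)\times\{x\}$. We claim that $u=0$ near every interior point $(s,y)$ with $|s-t|+d(x,y)<\rho$.

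First let $\rho$ be less than the injectivity radius of $M^\circ$ at $x$. On a compact subinterval of $(t-\rho,t+\rho)$, choose a smooth function $\theta$, positive inside and zero at the ends, with $|\theta'|<1$ and $\theta(s)>d(x,y)$. The compact sets $\{(t',x'):d(x,x')\le\lambda\theta(t')\}$ miss $\operatorname{supp}u$ for small $\lambda>0$. For $\lambda\le1$ their boundaries are noncharacteristic off the axis $x'=x$. By (UC), there is no first $\lambda\le1$ at which they touch $\operatorname{supp}u$.

For general $\rho$, apply this to short subintervals and iterate along a nearly shortest path in $M^\circ$. Taking $\rho$ slightly larger than $r$ gives (a).

If (c) holds, extend $M$ and the coefficients across the boundary near $x$. A linear extension operator in $x$ preserves analyticity in $t$. Extend $u$ by zero and start the path at a nearby exterior point. ∎

In particular, for $0<\rho\le T$,
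$$
Nu=0\ \text{ for }|t|<\rho\quad\Longleftrightarrow\quad u[0]=0\ \text{ on }\{d(\cdot,\Gamma)<\rho\}. \tag{1}
$$

## 3. The symplectic isomorphism

**Lemma 2.** *The metrics $g_1$ and $g_2$ induce the same metric on $\Gamma$.*

*Proof.* There is nothing to prove if $n=1$. Otherwise use boundary normal coordinates $(z,s)$, and let $|\xi|_z$ be the length of a fixed covector $\xi\ne0$ in the boundary metric. Take $\chi\in C_c^\infty(\Sigma)$ supported in the chart, and a cutoff $\theta(s)$ equal to $1$ near $0$. Set
$$
w=\chi(t,z)\,\theta(s)\,e^{\lambda(i\xi\cdot z-s|\xi|_z)},\qquad f=\chi e^{i\lambda\xi\cdot z}.
$$
The terms of order $\lambda^2$ in $Pw$ cancel at $s=0$. Hence $|Pw|\le C(\lambda+\lambda^2s)e^{-\lambda s/C}$ and $\|Pw\|_{L^2}=O(\lambda^{1/2})$. Applying (W) to $u^f-w$ gives
$$\Lambda f=\lambda|\xi|_zf+O_{L^2}(\lambda^{1/2}).$$
Letting $\lambda\to\infty$ shows that $\Lambda$ determines $|\xi|_z$. ∎

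Thus the surface measure and the space $H_0^1(\Sigma)$ are the same for both systems. Define
$$
\omega(u,v)=\int_M\big(\nabla_tu\,\bar v-u\,\overline{\nabla_tv}\big)\,\mathrm{dvol}_g .
$$
Since $A$ and $V$ are real, for two solutions the time derivative of this integral is $\int_{\partial M}(\nabla_\nu u\,\bar v-u\,\overline{\nabla_\nu v})$. So on $\mathcal H$ the form $\omega$ is independent of $t$. It is skew-Hermitian and nondegenerate.

For $f\in H_0^1(\Sigma)$, let $Ef\in\mathcal H$ have the same Cauchy data as $u^f$ at time $T$. Integrating in time gives, for $v\in\mathcal H$ and $f,h\in C_c^\infty(\Sigma)$,
$$
\omega(v,Eh)=\int_\Sigma Nv\,\bar h,\qquad
\omega(Ef,Eh)=\int_\Sigma\big(\Lambda f\,\bar h-f\,\overline{\Lambda h}\big). \tag{2}
$$
By continuity the first identity extends to $h\in H_0^1(\Sigma)$. Since $\Lambda_1=\Lambda_2$, we obtain
$$
\omega_1(E_1f,E_1h)=\omega_2(E_2f,E_2h),\qquad NE_1f=NE_2f\qquad(f,h\in H_0^1(\Sigma)). \tag{3}
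$$

**Proposition 3.** *There is a linear bijection $U:\mathcal H_1\to\mathcal H_2$ with*
$$\omega_2(Uu,Uv)=\omega_1(u,v),\qquad NUu=Nu .$$
*Moreover, $\max_{M_2}d_2(\cdot,\Gamma)<T$.*

*Proof. Definition of $U$.* Let $\mathcal F$ consist of those $f\in H_0^1(\Sigma)$ that are supported in $|t|\le\rho$ for some $\rho<T$. Suppose that such an $f$ has $E_1f=0$. By (3) and (1), $E_2f[0]$ vanishes where $d_2(\cdot,\Gamma)<T$. By (1) and (2), $\omega_2(v,E_2f)=0$ whenever $S_0(v)\subset\{d_2(\cdot,\Gamma)>\rho\}$. So $E_2f[0]$ also vanishes where $d_2(\cdot,\Gamma)>\rho$, and $E_2f=0$.

Fix $J$ as in (C). By the open mapping theorem, every $u\in\mathcal H_1$ can be written as
$$
u=E_1f,\qquad f\in H_0^1(J\times\Gamma),\qquad \|f\|_{H^1}\le C\|u\| . \tag{4}
$$
Hence $UE_1f=E_2f$, for $f\in\mathcal F$, defines a bounded operator on $\mathcal H_1$. By (3) it preserves $N$ and $\omega$. In particular it is injective.

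*Every $v\in\mathcal H_2$ has the Neumann trace of some $w\in\mathcal H_1$.* Fix $t_1\in(\sup J,T)$. The bounded functional $\ell(u)=\omega_2(Uu,v)$ has the form
$$
\ell(u)=\langle\alpha,u(t_1)\rangle+\langle\beta,\partial_tu(t_1)\rangle,\qquad \alpha\in H^{-1}(M_1),\quad\beta\in L^2(M_1),
$$
with bilinear pairings. By (2), $|\ell(E_1f)|\le C\|f\|_{L^2}$ for $f\in\mathcal F$. We use this to gain one derivative on $\alpha$ and $\beta$.

Let $u\in\mathcal H_1$ have $(u,\partial_tu)(t_1)=(a,b)\in(H^2\cap H_0^1)\times H_0^1$, and choose $f$ as in (4). Then $u^f=u$ near $t_1$. Let $D_\varepsilon$ be the forward difference quotient in time, with small step $\varepsilon$. We have $D_\varepsilon f\in\mathcal F$ and $\|D_\varepsilon f\|_{L^2}\le C\|u\|$.

The function $e=D_\varepsilon u^f-u^{D_\varepsilon f}$ has zero initial and boundary data, and
$$P_1e=-(D_\varepsilon P_1)\,u^f(\cdot+\varepsilon).$$
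Because $g_1$ does not depend on $t$, the operator $D_\varepsilon P_1$ has order one, with uniformly bounded coefficients. So (W) gives $\|e[t_1]\|_{H^1\times L^2}\le C\|u\|$. Therefore
$$
|\langle\alpha,D_\varepsilon u(t_1)\rangle+\langle\beta,\partial_tD_\varepsilon u(t_1)\rangle|
\le|\ell(E_1D_\varepsilon f)|+C\|u\|\le C'\|u\| .
$$
Let $\varepsilon\to0$. The equation gives $\partial_t^2u(t_1)=\Delta_{g_1}a+O_{L^2}(\|u\|)$, so
$$
|\langle\alpha,b\rangle+\langle\beta,\Delta_{g_1}a\rangle|\le C(\|a\|_{H^1}+\|b\|_{L^2}).
$$
Taking $a=0$ gives $\alpha\in L^2$. Taking $b=0$, and for $a$ the partial sums of the Dirichlet eigenfunction expansion of $\bar\beta$, gives $\beta\in H_0^1$.

Thus $\ell=\omega_1(\cdot,w)$, where $w\in\mathcal H_1$ is given by $\overline{w[t_1]}=(\beta,\ iA^{(1)}_0(t_1)\beta-\alpha)$. Evaluating at $E_1f$ and using (2) gives $Nw=Nv$.

*Surjectivity.* Fix $\rho\in(T_*,T)$. Suppose that $d_2(\cdot,\Gamma)>\rho$ somewhere. As $M_2$ is connected, there is a nonzero $v\in\mathcal H_2$ with $S_0(v)\subset\{\rho<d_2(\cdot,\Gamma)<T\}$. Take $w$ as above and apply (1) three times. First, $Nw=Nv=0$ for $|t|<\rho$. Next, $w=0$ because $\rho>T_*$, so $Nv=0$ on all of $\Sigma$. Finally $v=0$, a contradiction.

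Hence $d_2(\cdot,\Gamma)\le\rho<T$, and by (1) the map $N$ is injective on $\mathcal H_2$. For any $v\in\mathcal H_2$, the identity $NUw=Nw=Nv$ now gives $Uw=v$. ∎

From here on we use only Proposition 3, so the two systems play symmetric roles.

## 4. The isometry

For $x\in M_1$, $y\in M_2$ and $0<\tau\le T$, write $x\sim_\tau y$ if
$$
x\in S_t(u)\iff y\in S_t(Uu)\qquad\text{for all }u\in\mathcal H_1,\ |t|<\tau .
$$
Since $NU=N$, Lemma 1 with $r=0$ gives $z\sim_Tz$ for every $z\in\Gamma$. The next lemma produces new related pairs from old ones.

**Lemma 4.** *Suppose that $x_k\sim_\tau y_k$ and $0\le r_k\le r<\tau$ for all $k$ in some nonempty index set. Put*
$$
Z_1=\bigcap_k\{d_1(x_k,\cdot)=r_k\},\qquad Z_2=\bigcap_k\{d_2(y_k,\cdot)=r_k\}.
$$
*Then $Z_1$ is empty if and only if $Z_2$ is. If $Z_1=\{x\}$ and $Z_2=\{y\}$, then $x\sim_{\tau-r}y$.*

*Proof.* Fix $|t|<\tau-r$. Say that $X\subset M_1$ and $Y\subset M_2$ *correspond* if
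$$S_t(u)\subset X\iff S_t(Uu)\subset Y\qquad\text{for all }u\in\mathcal H_1 .$$
Intersections of corresponding sets correspond. So do the complements of corresponding open sets. Indeed, $u[t]$ vanishes on an open set $X$ exactly when $\omega(u,v)=0$ for all $v$ with $S_t(v)\subset X$, and $U$ is a bijection preserving $\omega$.

Let $0\le\rho<\tau-|t|$. By Lemma 1, the open sets $\{d_1(x_k,\cdot)>\rho\}$ and $\{d_2(y_k,\cdot)>\rho\}$ correspond. Hence the closed balls of radius $\rho$ correspond. So do the open balls, since a compact subset of an open ball lies in a smaller closed ball. Consequently, for finite sets of indices $K$ and small $\varepsilon>0$, the open sets
$$
X=\bigcap_{k\in K}\{|d_1(x_k,\cdot)-r_k|<\varepsilon\},\qquad
Y=\bigcap_{k\in K}\{|d_2(y_k,\cdot)-r_k|<\varepsilon\}
$$
correspond, and so do their complements.

A compact set misses $Z_1$ if and only if it misses one of these sets $X$, and likewise for $Z_2$. Thus $S_t(u)$ meets $Z_1$ if and only if $S_t(Uu)$ meets $Z_2$. This proves the second assertion. For the first, choose $u[t]=(0,1)$, or $Uu[t]=(0,1)$. ∎

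Using two spheres, of radii $d_1(x,x')$ and $0$, we get
$$
x\sim_\tau y,\quad x'\sim_\tau y',\quad d_1(x,x')<\tau\quad\Longrightarrow\quad d_2(y,y')=d_1(x,x'). \tag{5}
$$
In particular, a point is related to at most one point, whatever the value of $\tau$.

**Proposition 5.** *There are $\delta>0$ and a smooth isometry $\psi:M_1\to M_2$, equal to the identity on $\Gamma$, such that $x\sim_\delta\psi(x)$ for all $x\in M_1^\circ$.*

*Proof.* Call $x\in M_1^\circ$ *$\tau$-regular* if there is a smooth map $\psi$ from a neighbourhood of $x$ into $M_2^\circ$ with $p\sim_\tau\psi(p)$ for all $p$ in that neighbourhood. By (5), such a map is a local Riemannian isometry. Let $\sigma(x)$ be the supremum of these $\tau$, or $0$ if there is none. We show that $\sigma$ tends to $T$ at $\Gamma$ and is 1-Lipschitz.

*Near $\Gamma$.* Let $\kappa_j(z,s)$ be the point at distance $s$ along the inward normal geodesic from $z\in\partial M_j$. Fix $z_0\in\Gamma$, a small $\eta>0$, and an open neighbourhood $\Gamma'\subset\Gamma$ of $z_0$ of $d_1$-diameter less than $\eta/2$. For $z$ near $z_0$ and small $s\in(0,\eta/2)$, we have $d_j(z,\partial M_j\setminus\Gamma')>2s$ for $j=1,2$.

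Put $x=\kappa_1(z,s)$. Apply Lemma 4 to all pairs $z'\sim_Tz'$ with $z'\in\Gamma'$, using the radii $d_1(z',x)\in[s,\eta)$. A point of $Z_j$ is at distance $s$ from $z$, and at distance at least $s$ from every point of $\partial M_j$. It must therefore be $\kappa_j(z,s)$. Since $x\in Z_1$, the lemma gives
$$
\kappa_1(z,s)\sim_{T-\eta}\kappa_2(z,s). \tag{6}
$$
Hence $\sigma(x)\to T$ as $x\to z_0$.

*In the interior.* Let $x$ be $\tau$-regular and put $y=\psi(x)$. Let $r<\tau$ be less than the injectivity radius of $M_1^\circ$ at $x$. For a unit vector $\xi$ at $x$, let $\gamma_1$ and $\gamma_2$ be the geodesics from $x$ and $y$ with initial velocities $\xi$ and $\mathrm d\psi_x\xi$.

Given $0<s<r$, choose $\varepsilon\in(0,s)$ so small that $\gamma_2=\psi\circ\gamma_1$ on $[0,\varepsilon]$. Apply Lemma 4 to
$$
Z_j=\{p:\ d_j(\gamma_j(0),p)=s,\ \ d_j(\gamma_j(\varepsilon),p)=s-\varepsilon\}.
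$$
If $p\in Z_j$, then $\gamma_j|_{[0,\varepsilon]}$ followed by a shortest path to $p$ is a shortest path of length $s$. It coincides with $\gamma_j$ until it first meets the boundary. Thus $Z_1=\{\gamma_1(s)\}$, and so $Z_2\ne\emptyset$, for every $\xi$ and $s$.

This forces $d_2(y,\partial M_2)\ge r$. Otherwise take $s>d_2(y,\partial M_2)$, and choose $\xi$ so that $\gamma_2$ runs to a nearest boundary point. We would obtain a shortest path that hits $\partial M_2$ orthogonally and then continues. Such a path has a corner of angle at most $\pi/2$, and cutting the corner in a boundary chart shortens it.

So $\gamma_2|_{[0,s]}$ stays in $M_2^\circ$, and $Z_2=\{\gamma_2(s)\}$. Lemma 4 gives
$$
\exp_x\zeta\ \sim_{\tau-|\zeta|}\ \exp_y(\mathrm d\psi_x\zeta)\qquad(|\zeta|<r).
$$
The map $\exp_y\circ\,\mathrm d\psi_x\circ\exp_x^{-1}$ is smooth. It follows that $\sigma(x')\ge\sigma(x)-d_1(x,x')$ whenever $d_1(x,x')$ is less than the injectivity radius at $x$. (This is trivial if the right side is not positive.) So $\sigma$ is locally 1-Lipschitz. It is then 1-Lipschitz, because $d_1$ is the infimum of lengths of paths in $M_1^\circ$.

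*Conclusion.* We have shown that $\sigma\ge T-d_1(\cdot,\Gamma)\ge T-T_*$. Fix $0<\delta<T-T_*$. Every $x\in M_1^\circ$ satisfies $x\sim_\delta\psi(x)$ for a unique $\psi(x)\in M_2^\circ$, and $\psi$ is a local isometry. Exchanging the two systems produces its inverse.

The isometry $\psi:M_1^\circ\to M_2^\circ$ extends to a distance-preserving bijection of the completions $M_1$ and $M_2$. It preserves the distance to the boundary and nearest boundary points, so
$$\psi(\kappa_1(z,s))=\kappa_2(\psi(z),s)\qquad(z\in\partial M_1,\ s\text{ small}).$$
Fixing $s>0$ shows that $\psi|_{\partial M_1}$ is smooth. The same formula then shows that $\psi$ is smooth up to the boundary, and likewise for $\psi^{-1}$. Letting $s\to0$ in (6) gives $\psi|_\Gamma=\mathrm{id}$. ∎

## 5. The gauge

Use $\psi$ to identify both manifolds with one $(M,g)$. For $|t|<\delta$, the Cauchy data $u[t]$ and $Uu[t]$ now have the same support in $M^\circ$.

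**The map $U$ is a multiplication.** Fix $|t|<\delta$. For measurable $Q\subset M$, let $e_Q\in\mathcal H_1$ have $e_Q[t]=(0,1_Q)$. Write $Ue_M[t]=(a,b)$.

Let $Q\Subset M^\circ$ be a small ball. We have $e_M=e_Q+e_{M\setminus Q}$, the map $U$ preserves supports, and $\partial Q$ has measure zero. Therefore
$$Ue_Q[t]=(1_Qa,\,1_Qb).$$
In particular $1_Qa\in H^1$. So $a$ has zero trace on every small sphere, which means $a=0$. The identity $\omega_1(u,e_Q)=\omega_2(Uu,Ue_Q)$ now reads
$$\int_Qu(t)=\int_Q\bar b\;Uu(t).$$
Since $Q$ is arbitrary, setting $c(t,\cdot)=\bar b$ gives
$$
u=c\,Uu\quad\text{on }(-\delta,\delta)\times M^\circ,\qquad\text{for all }u\in\mathcal H_1 . \tag{7}
$$

**The multiplier is a gauge.** By choosing Cauchy data, we can find a smooth $v\in\mathcal H_2$ with any prescribed value and spacetime differential at a given interior point. Taking $v\ne0$ there shows that $c=(U^{-1}v)/v$ lies in $H^1_{\rm loc}$.

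Let $\langle\cdot,\cdot\rangle$ now denote the bilinear form on covectors given by the metric $\mathrm dt^2-g$, and put $B=A^{(2)}-A^{(1)}$. For smooth $v\in\mathcal H_2$, (7) and the Leibniz rule give
$$
0=P_1(cv)-cP_2v=2\langle \mathrm dc-icB,\ \mathrm dv\rangle+qv ,
$$
where $q=P_1c-cP_21$ is a distribution independent of $v$. Choose $n+2$ such solutions for which the vectors $(v,\mathrm dv)$ form a basis at a given point, and hence nearby. Inverting this smooth matrix yields
$$
\mathrm dc=icB . \tag{8}
$$

By bootstrapping, $c$ is smooth. Since $B$ is real, $|c|$ is constant, and this constant is nonzero by (7). By (8), all derivatives of $c$ are bounded, so $c$ is smooth up to $\partial M$.

Equation (8) says that $(\mathrm d+iA^{(1)})(cv)=c\,(\mathrm d+iA^{(2)})v$ for every function $v$. Hence, for $v\in\mathcal H_2$,
$$0=P_1(cv)=c\,(V_1-V_2)\,v .$$
So $V_1=V_2$ for $|t|<\delta$.

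Taking normal derivatives in (7) gives $Nu=c\,NUu=c\,Nu$. Suppose that $c(t,z)\ne1$ for some $z\in\Gamma$ and $|t|<\delta$. Then every $Nu$ vanishes near $(t,z)$, so $z\notin S_t(u)$ for every $u$, by Lemma 1. This is false for $u[t]=(0,1)$. Hence $c=1$ on $(-\delta,\delta)\times\Gamma$, and so $|c|=1$.

**Extension to all times.** By (8), for $|t|<\delta$,
$$
c(t,x)=c(0,x)\exp\Big(i\int_0^tB_0(s,x)\,\mathrm ds\Big).
$$
Use this formula to define $c$ on all of $\bar I\times M$. It is smooth, of modulus one, and analytic in $t$. The quantities $\mathrm dc-icB$, $V_1-V_2$ and $(c-1)|_{\bar I\times\Gamma}$ are analytic in $t$ and vanish for $|t|<\delta$. They therefore vanish for all $t\in\bar I$. This proves the Theorem. ∎
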